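# The temperature phase transition of the O(N)-model in the full bubble chain resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the temperature phase transition of the O(N)-model in the bubble chain resummation, the next-to-leading order of the 1/N expansion of the two-particle irreducible (2PI) free energy. The propagators are arbitrary functions of the momentum, and no high temperature expansion is made. For every $N\ge2$ the known critical solution of this approximation is unstable, and no branch with a nonzero field expectation value can end on it. For all large $N$ we prove that the transition is of first order. We calculate the free energy near the transition, the jump of the order parameter and the masses in both phases. The masses are of order $1/N$, and the Goldstone mass jumps by the factor $1+\sqrt3$.

## 1 Introduction

Symmetry restoration in the O(N)-model is a standard test of resummed thermal perturbation theory. The exact model is expected to have a second order transition, but the simplest resummations give a first order one. Bordag and Skalozub [1] studied this discrepancy with the second Legendre transform [2]. In the super daisy approximation they found a first order transition of relative width proportional to $\lambda N^{-2/3}$. They then summed the necklaces of bubbles, and the transition stayed of first order. That step used the ansatz $p^2+M^2$ for the inverse propagators, further approximations to the loop integrals, and a numerical solution.

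Later work pointed the other way. The bubble chains form the next-to-leading order of the 2PI 1/N expansion [3,4]. Keeping the momentum dependence, Alford, Berges and Cheyne [5] obtained a critical solution $G\sim p^{-2+\eta_*}$ with $0<\eta_*<1/2$, which agrees with that of Bray [6]. The correlation length exponent was calculated in [7], and the scheme has recently been applied to Bose gases up to the critical temperature [8]. Markó, Reinosa and Szép [9] found numerically a second order transition in the two-loop truncation of the one-component model, and contrasted their treatment with the ansatz of [1]. In [10] they found that solutions can be lost at order $\lambda^2$, and left the bubble chain approximation for future study.

The calculations of exponents in [5–7] assume an O(N) symmetric propagator and do not compare it with competing solutions. For the Bose gas there are numerical signs of a first order transition in related ring approximations [11]. To our knowledge, the order of the transition for the full bubble chain equations has not been established.

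In the present paper we settle this question for large $N$ by locating the absolute minimum of the free energy. The critical solution is never reached. Before it would be, the system jumps to a state in which one component is condensed. At weak coupling the jump of the order parameter and the masses in the restored and broken phases are
$$
\Delta=\frac{3(2-\sqrt3)}{2\pi^4}\,\lambda T^2,\qquad M_r=\frac{2(2\sqrt3-3)}{\pi^3}\,\frac{\lambda T}{N},\qquad M_\phi=(1+\sqrt3)M_r . \tag{1}
$$
We obtain the corresponding formulas at every coupling. The instability of the critical solution is proved for every $N\ge2$. These statements concern the resummation, not the exact model.

Section 2 fixes the functional and its gap equations. Section 3 contains the results for arbitrary $N$, and Section 4 treats the transition at large $N$. Section 5 compares the outcome with the super daisy approximation. The estimates of the loop sums are given in the Appendix.

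## 2 Basic formulas

We take $N\ge2$ real fields with the Euclidean Lagrangian $\frac12(\partial\varphi)^2-\frac12m^2\varphi^2+\frac{\lambda}{4N}(\varphi^2)^2$, where $\lambda>0$. The regulator is a periodic lattice with $L^3$ spatial sites of spacing 1 and $n_t$ time slices of spacing $1/(n_tT)$. The integer $n_t\ge1$ is arbitrary, and $n_t=1$ gives the static three-dimensional theory. For $p=(j,\vec p)$, with $j$ the Matsubara index, put
$$
\epsilon(p)=4n_t^2T^2\sin^2\frac{\pi j}{n_t}+4\sum_{i=1}^3\sin^2\frac{p_i}2,\qquad \mathrm{Tr} f=\frac1V\sum_pf(p),\qquad V=\frac{L^3}{T}.
$$
Convolutions $f*g$, norms $\|f\|_s$ and measures of sets refer to $\mathrm{Tr}$.

The function $|p|=\sqrt{\epsilon(p)}$ obeys the triangle inequality. The ball $|p|\le k$ has measure at least $ck^3$ for $k\le1$, and at most $Ck^3$ for $k\ge1/L$. Positive constants $c,C$ may depend on $T,\lambda,n_t$, but never on $L$.

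As in [1,5], a state consists of a field expectation value $v$, a Higgs propagator $G_1=G_\eta$ and Goldstone propagators $G_2=\dots=G_N=G_\phi$. The propagators are arbitrary positive even functions of $p$. Define
$$
n=\frac1N\Big(v^2+\sum_a\mathrm{Tr}\,G_a\Big),\qquad \Pi=\frac1N\sum_aG_a*G_a,\qquad D=\frac{\lambda}{1+\lambda\Pi}.
$$
Up to a constant, the free energy density in the bubble chain approximation is [4,5]
$$
F=\frac12\sum_a\mathrm{Tr}(\epsilon G_a-\ln G_a)-\frac N2m^2n+\frac{N\lambda}4n^2+\frac12\mathrm{Tr}\ln(1+\lambda\Pi)+\frac{v^2}N\mathrm{Tr}\,DG_\eta . \tag{2}
$$
It contains the necklaces of [1] with the index contractions that dominate at large $N$. The subleading contractions, which [1] also retains, belong to higher orders of the 2PI expansion and are not part of (2).

With $\sigma=\lambda n-m^2$, the stationarity conditions are
$$
G_a^{-1}=\epsilon+\sigma+\frac2N\Big(D-\frac{2v^2}ND^2G_\eta\Big)*G_a+\frac{2v^2}ND\,\delta_{a1}, \tag{3}
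$$
$$
v\Big(\sigma+\frac2N\mathrm{Tr}\,DG_\eta\Big)=0 . \tag{4}
$$
We call a state that satisfies them a *solution*. Since $F\to\infty$ if $n\to\infty$ or some $G_a(p)\to0$, the minimum of $F$ is attained. A minimizer is a solution of lowest free energy, and we call it an *equilibrium state*.

Every solution satisfies
$$
n\le n_0=\max\{\mathrm{Tr}\,1,\ (1+|m^2|)/\lambda\}. \tag{5}
$$
This is clear if $\sigma<1$. Otherwise (4) gives $v=0$, and then (3) gives $G_a\le1$.

As the order parameter we use
$$
\Delta=\langle\varphi_1^2\rangle-\langle\varphi_2^2\rangle=v^2+\mathrm{Tr}(G_\eta-G_\phi).
$$
It detects symmetry breaking whether the condensate sits in $v$ or in the propagator.

## 3 Bubble chain approximation at arbitrary N

We first show that the usual picture of a second order transition cannot hold for (2).

**Theorem 1.** *Let $N\ge2$.*

*(a) Every equilibrium state has $v=0$.*

*(b) Consider a solution with $v\ne0$, or a solution with $v=0$ and $G_\eta=G_\phi$ that is a local minimum of $F$. Then*
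$$
\min_{|p|\le k}G_a(p)\le Ck^{-3/2}\qquad(0<k\le1), \tag{6}
$$
*where $C$ may depend on $N$ but is uniform in $L$ and in bounded $m^2$.*

*Proof.* (a) Given $v\ne0$, replace $v$ by $0$ and add $Vv^2$ to $G_\eta(0)$. This leaves $n$ and $\mathrm{Tr}\,\epsilon G_\eta$ unchanged.

For $p\ne0$, $\Pi$ increases by $2v^2G_\eta/N$. So $\frac12\ln(1+\lambda\Pi)$ increases by less than $v^2DG_\eta/N$, which is the term that disappears from (2).

For $p=0$ put $z=Vv^2/G_\eta(0)$ and $\alpha=D(0)G_\eta(0)^2/(NV)$. This mode changes $F$ by
$$
\frac1{2V}\big[\ln(1+2\alpha z+\alpha z^2)-\ln(1+z)-2\alpha z\big].
$$
The change is negative because $1+2\alpha z+\alpha z^2\le(1+z)(1+2\alpha z)$. Hence $F$ decreases.

(b) By (3), (5) and $D\le\lambda$ we have $G_a^{-1}\le C$. Also $\mathrm{Tr}\,\Pi\le Nn^2$, so the Cauchy–Schwarz inequality gives $\mathrm{Tr}\,D\ge c$. Let $\gamma$ be the minimum in (6).

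If $v\neq0$, insert (4) into (3) at $p=0$. This gives
$$
0<G_\eta^{-1}(0)=\frac{2v^2}N\Big[D(0)-\frac2N\mathrm{Tr}\,D^2G_\eta^2\Big].
$$
Since $\mathrm{Tr}\,D^2G_\eta^2\ge(\mathrm{Tr}\,D)^2/\mathrm{Tr}\,G_\eta^{-2}\ge c$, we get $D(0)\ge c$. Therefore $c\gamma^2k^3\le\mathrm{Tr}\,G_a^2\le N\Pi(0)\le C$.

For a symmetric solution $G$, take the variation $\delta G_\eta=(N-1)w$, $\delta G_\phi=-w$ with $w$ even. It leaves $n$ fixed and changes $\Pi$ by $(N-1)\,w*w$. The second order change of $F$ is $\frac14N(N-1)Q(w,w)$, where
$$
Q(w,w')=\mathrm{Tr}\,\frac{ww'}{G^2}+\frac2N\mathrm{Tr}\,w\,(D*w').
$$
At a local minimum $Q$ is positive semidefinite.

Let $w$ be the indicator of $|p|\le k/4$, normalized to $\mathrm{Tr}\,w=1$. For $|p|\le k/2$ we have $\Pi(p)\ge c\gamma^2k^3$. Hence $Q(w,w)\le C/(\gamma^2k^3)$. Moreover $Q(1,1)\le C$ and $Q(w,1)\ge\frac2N\mathrm{Tr}\,D\ge c$. The inequality $Q(w,1)^2\le Q(w,w)Q(1,1)$ now gives (6). ∎

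A nearly critical propagator, $G\ge c(|p|+M)^{-2+\eta_*}$ with $\eta_*<1/2$, violates (6) at $k=M$ once $M$ is small. So the symmetric solution loses stability before it reaches the critical point of [5,6], and solutions with $v\ne0$ cannot approach that point either. By part (a), the competing phase has $v=0$ and $G_\eta\ne G_\phi$.

## 4 Bubble chain approximation at large N

### 4.1 The transition

The coupling enters the scaling form of the free energy through a single number,
$$
J=\mathrm{Tr}\left[\frac{\lambda/\epsilon}{1+\lambda\,\epsilon^{-1}*\epsilon^{-1}}\right]^2\Bigg|_{L=\infty}.
$$
It is finite because the bubble grows like $1/|p|$. Put
$$
\Delta_0=\frac{3JT^2}{8\pi^2},\qquad M_0=\frac{3JT}{2\pi},\qquad \Phi_y(x)=(x+y)_+^3-x^2\quad(x\ge0),
$$
where $z_+=\max(z,0)$.

For $y>0$ one has $\Phi_y(x)-\Phi_y(0)=x[x^2-(1-3y)x+3y^2]$. It follows that the minimum of $\Phi_y$ is at $x=0$ for $y>y_c$ and at $x=x_+(y)$ for $y<y_c$, where
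$$
y_c=\frac2{\sqrt3}-1,\qquad x_+(y)=\frac{1+\sqrt{1-6y}}3-y,\qquad x_c=x_+(y_c)=2-\sqrt3 .
$$
At $y=y_c$ both points are minima. Every minimizer has $x+y\ge y_c$.

**Theorem 2.** *Fix $T,\lambda,n_t$ and $K\ge1$. For large $N$ and $L\ge L_0(N)$ there are a number $m_N^2=\lambda\,\mathrm{Tr}\,\epsilon^{-1}|_{L=\infty}+O(\ln N/N)$ and a quadratic polynomial $F_0(m^2)$ with the following properties. Write*
$$
m^2=m_N^2-\lambda\Delta_0\,y/N,\qquad |y|\le K .
$$
*All errors $o(1)$ refer to $N\to\infty$ and are uniform in $y$ and $L$.*

*(a) The equilibrium free energy is*
$$
\min F=F_0+\frac{J\Delta_0^2}{N^2}\Big[\min_{x\ge0}\Phi_y(x)+o(1)\Big].
$$

*(b) There is exactly one coexistence point $y_N=y_c+o(1)$. For $y>y_N$ every equilibrium state is restored: $G_\eta=G_\phi$, and we set $x=0$. For $y<y_N$ every equilibrium state is broken: $\Delta=\Delta_0(x+o(1))$ with $x=x_+(y)$. At $y_N$ both kinds occur. In either phase, uniformly in $p$,*
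$$
G_\phi(p)=\frac{1+o(1)}{\epsilon(p)+M^2},\qquad M=\frac{M_0}N(x+y).
$$

*(c) The transition is of first order. On entering the broken phase, $\Delta$ jumps by $(2-\sqrt3+o(1))\Delta_0$, the mass $M$ is multiplied by $1+\sqrt3+o(1)$, and $n=-\frac2N\,\partial\min F/\partial m^2$ increases by*
$$
\delta n=\frac{(y_c+o(1))M_0^2}{\lambda N^2}. \tag{7}
$$

The function $\min F$ is concave in $m^2$ and the bounds are uniform in $L$. The kink (7) therefore persists in every subsequential limit $L\to\infty$ at fixed large $N$. The estimates are also uniform for $T$ in compact subsets of $(0,\infty)$, so the coexistence points form a first order line in the $(T,m^2)$ plane.

In the proof, constants do not depend on $N$ but may depend on $K$. We write $\ell=\ln N$ and $\psi(u)=u-\ln(1+u)$.

### 4.2 The free energy

We expand around an approximate solution with a tiny auxiliary mass. At $L=\infty$ define
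$$
\omega=(\epsilon+N^{-4})^{1/2},\qquad \Pi_0=\omega^{-2}*\omega^{-2},\qquad D_0=\frac\lambda{1+\lambda\Pi_0},\qquad \Sigma_0=D_0*\omega^{-2},
$$
$$
G_*^{-1}=\omega^2+\frac2N\big[\Sigma_0-\Sigma_0(0)\big].
$$
We restrict these continuous functions to the finite momentum lattice. Appendix A.1 shows that $c\omega\le D_0\le C\omega$, that $G_*=\omega^{-2}(1+O(\ell/N))$, and that $J_N=\mathrm{Tr}(D_0G_*)^2\to J$. It also shows that, for $0\le M\le C/N$,
$$
\mathrm{Tr}\big[G_*-(G_*^{-1}+M^2)^{-1}\big]=\frac{TM}{4\pi}+o(N^{-1}),\qquad \mathrm{Tr}\,\psi(M^2G_*)=\frac{TM^3}{6\pi}+o(N^{-3}). \tag{8}
$$

Let $\mathcal A$ be the set of states with $v=0$ and $n\le n_0$, where $n_0$ is the largest value of (5) for $|y|\le K$. It contains all equilibrium states. Split the deviation from $G_*$ into a bounded part and a peak:
$$
w_a=G_a-G_*=g_a+h_a,\qquad h_a=(G_a-2G_*)_+,\qquad |g_a|\le G_* .
$$
Its size is measured by
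$$
b_a=\mathrm{Tr}\,h_a,\qquad S_a=\tfrac12\mathrm{Tr}\,\psi(w_a/G_*),\qquad \tau=n-\mathrm{Tr}\,G_*,
$$
$$
B=\sum_ab_a,\qquad S=\sum_aS_a,\qquad \xi=1+N|\tau|+(N^2S)^{1/3}.
$$
By Appendix A.1,
$$
\|g_a\|_1\le CS_a^{1/3},\qquad \|\omega g_a\|_1\le CS_a^{1/2},\qquad \|\omega h_a\|_1\le C(S_ab_a)^{1/2},\qquad B\le C\xi . \tag{9}
$$

**Lemma 1.** *Let $\lambda_N=\lambda-4J_N/N$. There are $m_N^2$ and $F_0$ of the form stated in Theorem 2 such that, with $\tau_0=(m^2-m_N^2)/\lambda_N$, every state in $\mathcal A$ satisfies*
$$
F\ge F_0+\frac{N\lambda_N}4(\tau-\tau_0)^2+\sum_a\Big[S_a+\frac{b_a}N\mathrm{Tr}\,D_0g_a\Big]-C\ell^3N^{-9/4}\xi^3 . \tag{10}
$$
*If $h_\phi=0$ and $h_\eta$ is supported at $p=0$, the reverse inequality holds with $+C$ in place of $-C$.*

The proof is in Appendix A.2. To minimize the right-hand side we use the identity $\psi(u)+zu+\psi(z)=\psi(u+z+uz)$. For any function $U\ge0$ it gives
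$$
S_a+\tfrac12\mathrm{Tr}\,Uw_a+\tfrac12\mathrm{Tr}\,\psi(UG_*)=\mathcal R_a[U]:=\tfrac12\mathrm{Tr}\,\psi\big((G_*^{-1}+U)G_a-1\big)\ge0 . \tag{11}
$$
The left-hand side stays nonnegative if $w_a$ is replaced by $g_a$, because $\psi(g_a/G_*)\le\psi(w_a/G_*)$. Taking $U=2b_\eta D_0/N$ and using $\psi(z)\le z^2/2$ for $z\ge0$, we find
$$
S_\eta+\frac{b_\eta}N\mathrm{Tr}\,D_0g_\eta\ge-\frac{J_Nb_\eta^2}{N^2}. \tag{12}
$$
This attractive term drives the transition.

*Upper bound.* Let $x\ge0$ be bounded, with $x+y\ge c$, and put $b=\Delta_0x$. Consider the state
$$
G_\phi=(G_*^{-1}+M^2)^{-1},\qquad G_\eta=(G_*^{-1}+2bD_0/N)^{-1}\ \ (p\ne0),\qquad G_\eta(0)=2G_*(0)+bV .
$$
Here $b_\eta=b$ and $S_\eta=O(N^{-2})$, so $\mathrm{Tr}\,g_\eta=o(1)$.

The mode $p=0$ contributes $O(N^{-4})$ to (12), and for $p\ne0$ the summand of $\mathcal R_\eta[2bD_0/N]$ vanishes. Since $|\psi(z)-z^2/2|\le z^3/3$ and $\mathrm{Tr}(D_0G_*)^3\le C\ell$, (12) is an equality up to $o(N^{-2})$.

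Choose $M$ so that $\tau=\tau_0$. By (8) and continuity this is possible, with $NM=M_0(x+y)+o(1)$. Then (8) and (11) give $S_\phi=TM^3/24\pi+o(N^{-3})$. As $TM_0^3/24\pi=J\Delta_0^2$, Lemma 1 yields
$$
F=F_0+J\Delta_0^2N^{-2}\big[\Phi_y(x)+o(1)\big],\qquad \Delta=\Delta_0x+o(1). \tag{13}
$$

*Lower bound.* Take any state in $\mathcal A$ with $F\le F_0+CN^{-2}$. By (9), the terms containing $b_a$ in (10) add up to at most $CB\sqrt S/N\le CN^{-2}\xi^{5/2}$ in modulus. Since $|\tau|\le C$ in $\mathcal A$, (10) implies
$$
\xi^3\le C\big[1+N^3(\tau-\tau_0)^2+N^2S\big]\le C\xi^{5/2}+o(1)\,\xi^3 .
$$
Thus $\xi$ is bounded. Consequently
$$
S_\eta=O(N^{-2}),\quad S_\phi=O(N^{-3}),\quad b_\eta=O(1),\quad b_\phi=O(N^{-1}),\quad \tau-\tau_0=O(N^{-3/2}).
$$

Define $x=b_\eta/\Delta_0$. From $N\tau=(N-1)\mathrm{Tr}\,w_\phi+\mathrm{Tr}\,g_\eta+b_\eta$ we get
$$
N\,\mathrm{Tr}\,w_\phi=-\Delta_0(x+y)+o(1),\qquad \Delta=\Delta_0x+o(1).
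$$
The terms containing $b_\phi$ in (10) add up to $O(N^{-5/2})$. For the Higgs component use (12). For the Goldstone components use (8) and (11) with $U=M^2$, where $M=M_0(x+y)_+/N$. The result is
$$
F\ge F_0+J\Delta_0^2N^{-2}\Phi_y(x)+(N-1)\mathcal R_\phi[M^2]-o(N^{-2}). \tag{14}
$$
Together with (13), this proves Theorem 2(a).

Call a sequence of states in $\mathcal A$ *almost minimal* if $F-\min F=o(N^{-2})$. Pass to a subsequence on which $x$ and $y$ converge. By (14), the limit of $x$ minimizes $\Phi_y$ at the limiting $y$. Moreover
$$
c\le NM\le C,\qquad \mathcal R_\phi[M^2]=o(N^{-3}),\qquad S_\eta=o(N^{-2})\ \text{ if }x\to0 . \tag{15}
$$
For the last statement, note that $x\to0$ makes the term containing $b_\eta$ in (10) of order $o(N^{-2})$. In that case (14) holds with $S_\eta$ added on the right.

### 4.3 The gap equations

A kink in the limit $N\to\infty$ does not by itself imply a transition at finite $N$. For this we need the gap equations. Put $\nu(p)=|p|+1/N$.

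**Lemma 2.** *Consider solutions in $\mathcal A$ with bounded $\xi$. Then $D\le C\nu$. If a component has $b_a=o(1)$ and $S_a=o(N^{-2})$, then uniformly in $p$*
$$
G_a^{-1}=\epsilon+\hat\sigma+o(1)\,\nu^2,\qquad \hat\sigma=\lambda_N\tau-m^2+\kappa_N, \tag{16}
$$
*where $\kappa_N$ depends neither on the state nor on $m^2$.*

The proof is in Appendix A.3. For almost minimal solutions the lemma always applies to $G_\phi$.

The ball $|p|\le1/N$ has measure at least $cN^{-3}$. By (15) it therefore contains a point where $(G_*^{-1}+M^2)G_\phi=1+o(1)$. Comparing with (16) at that point gives
$$
\hat\sigma=M^2+o(N^{-2}). \tag{17}
$$
This proves the formula for $G_\phi$ in Theorem 2(b).

If $x\to0$, the lemma applies to $G_\eta$ as well, so both propagators are at most $C\nu^{-2}$. By (3), their difference $w=G_\eta-G_\phi$ satisfies
$$
w=-\frac2NG_\eta G_\phi\,(D*w).
$$
With $\alpha=\|w\|_1$ and $\beta=\|\nu w\|_1$, it follows that $|w|\le CN^{-1}\nu^{-4}(\nu\alpha+\beta)$. The traces of $\nu^{-2},\nu^{-3},\nu^{-4}$ are at most $C$, $C\ell$, $CN$. Hence
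$$
\alpha\le\frac{C\ell}N\alpha+C\beta,\qquad \beta\le\frac CN\alpha+\frac{C\ell}N\beta .
$$
For large $N$ this forces $w=0$. The restored phase is exactly symmetric.

It remains to locate the transition. Let $F_r$ and $F_b$ be the minima of $F$ over the parts of $\mathcal A$ where $\Delta\le\Delta_0x_c/2$ and $\Delta\ge\Delta_0x_c/2$. Both minima are attained and are concave in $m^2$. Their derivatives are $-Nn_r/2$ and $-Nn_b/2$ almost everywhere, where $n_r,n_b$ belong to the minimizers.

Let $y\to y_c$ as $N\to\infty$. The trial states (13) with $x=0$ and $x=x_c$ show that both restricted minimizers are almost minimal. They therefore have $x\to0$ and $x\to x_c$, respectively. They also have $n=m^2/\lambda+o(1)<n_0$. The constraints on $\Delta$ and $n$ are thus inactive, and both minimizers are solutions. Subtracting (17) for the two gives
$$
\lambda_N(n_b-n_r)=\frac{M_0^2}{N^2}\big[(x_c+y_c)^2-y_c^2+o(1)\big]=\frac{M_0^2}{N^2}\big[y_c+o(1)\big]. \tag{18}
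$$

This holds along every such sequence. Hence there is a $\delta>0$ such that $n_b>n_r$ for $|y-y_c|\le\delta$ and all large $N$. On that interval $F_b-F_r$ is continuous and strictly monotone.

For large $N$, (13) and (14) show that only the restored phase is in equilibrium for $y\ge y_c+\delta$, and only the broken phase for $y\le y_c-\delta$. So $F_b-F_r$ has exactly one zero $y_N$. Since $\delta$ can be taken arbitrarily small, $y_N\to y_c$.

Finally, (18) gives (7), and $(x_c+y_c)/y_c=1+\sqrt3$. This completes the proof of Theorem 2. ∎

### 4.4 Weak coupling

For $p\to0$ the massless bubble is asymptotic to $T/(8|p|)$. As $\lambda\to0$, rescale $\vec p$ by $\lambda T$ in $J$. Dominated convergence gives
$$
J=(1+o(1))\,\frac{\lambda^2T}{2\pi^2}\int_0^\infty\frac{dp}{(p+\lambda T/8)^2}=(1+o(1))\,\frac{4\lambda}{\pi^2}.
$$
The regulator drops out, and Theorem 2 gives (1). Here $N\to\infty$ is taken before $\lambda\to0$.

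## 5 Conclusions

With the full momentum dependence, the bubble chain resummation has a first order transition for all large $N$. The qualitative conclusion of [1] thus holds for (2), although the scaling solution of [5,6] suggests the opposite. The strength of the transition differs from the super daisy value. In the table, the super daisy powers follow from the gap equations of [1] at large $N$, and the last column refers to weak coupling.

| Quantity | Super daisy | Bubble chain |
|---|---|---|
| Jump of the order parameter | $\propto\lambda T^2N^{1/3}$ | $0.0041\,\lambda T^2$ |
| Goldstone mass at the transition | $\propto\lambda TN^{-2/3}$ | $0.082\,\lambda T/N$ |
| Width of the transition region in $m^2$ | $\propto\lambda^2T^2N^{-2/3}$ | $\propto\lambda^2T^2/N$ |

The two terms of $\Phi_y$ show the mechanism. The cubic term is the free energy of the spherical model, whose critical point is at $y=0$. The term $-x^2$ comes from (12) and rewards putting the whole condensate into one component. It is absent when $G_\eta=G_\phi$ is imposed. It wins when the effective expansion parameter $\lambda T/(NM)$ has grown to order one.

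The broken phase has $v=0$, and its order is carried by the soft modes of $G_\eta$. States of this type are familiar from the discussion of vestigial order, see [12]. Its Goldstone propagator is massive, in line with the known failure of the variational propagators to obey the Goldstone theorem at this order [4,13].

We have not estimated how large $N$ must be in Theorem 2. For small $N$, Theorem 1 excludes the standard critical point but does not determine the order of the transition. Higher orders of the 2PI expansion are not covered.

## Appendix

### A.1 Reference functions

We take $L_0(N)\ge N^2$ so large that the traces and convolutions of the reference functions used below differ from their $L=\infty$ values by at most $N^{-5}$, uniformly in $p$ and $M\le1$. This is possible by uniform continuity at fixed $N$. We also require that terms which are $O(\ln V/V)$ at fixed $N$ be less than $N^{-5}$.

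The set $\omega\le k$ has measure at most $Ck^3$ for all $k>0$. Hence
$$
\mathrm{Tr}\,\omega^{-2}1_{\omega\le k}\le Ck,\qquad \mathrm{Tr}\,\omega^{-3}\le C\ell,\qquad \mathrm{Tr}\,\omega^{-s}1_{\omega>k}\le Ck^{3-s}\quad(s>3). \tag{19}
$$

*The chain $D_0$.* At $L=\infty$, symmetrizing the integrand gives
$$
\Pi_0(p)=2\,\mathrm{Tr}_q\frac{1}{\omega(q)^2\,[\omega(q)^2+\omega(p-q)^2]} .
$$
The bracket is comparable to $\omega(p)^2+\omega(q)^2$. Splitting at $\omega(q)=\omega(p)$ gives $\Pi_0\le C/\omega$ and, for the spatial gradient, $|\nabla\Pi_0|\le C/\omega^2$. The region $|q|\le\omega(p)$ gives $\Pi_0\ge c/\omega$. Momenta with different Matsubara indices have $|p-q|\ge c$. Therefore
$$
c\omega\le D_0\le C\omega,\qquad |D_0(p)-D_0(q)|\le C|p-q| . \tag{20}
$$

*The propagator $G_*$.* The function $G=\omega^{-2}$ satisfies
$$
|G(p)-G(q)|\le C|p-q|\frac{\omega(p)+\omega(q)}{\omega(p)^2\omega(q)^2},\qquad \|G(\cdot+p)-G\|_1\le C\ell|p| . \tag{21}
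$$
The second bound follows from the first and (19).

Now $\nabla\Sigma_0=\nabla D_0*\omega^{-2}$ vanishes at $p=0$ by symmetry. So (20) and (21) give $|\nabla\Sigma_0(p)|\le C\ell|p|$. Integrate this along a shortest spatial segment. For different Matsubara indices, use instead that $\Sigma_0$ is bounded. In both cases
$$
|\Sigma_0(p)-\Sigma_0(q)|\le C\ell\,|p-q|\,(|p|+|q|). \tag{22}
$$
Thus $G_*=\omega^{-2}(1+O(\ell/N))$, and (21) holds for $G_*$ too. In particular $\|G_*-\omega^{-2}\|_1\le C\ell/N$. By (20), the function $r=D_0*G_*-\Sigma_0$ then obeys
$$
|r(p)-r(0)|\le C\ell\,\omega(p)/N . \tag{23}
$$

*The integrals.* Dominated convergence, with the majorant $C/\epsilon$, gives $J_N\to J$. In (8) the nonstatic modes contribute $O(M^2)$ and $O(M^4)$. For the static mode, rescale $\vec p=\vec k/N$ and use dominated convergence together with
$$
\int\frac{d^3p}{(2\pi)^3}\Big[\frac1{p^2}-\frac1{p^2+M^2}\Big]=\frac M{4\pi},\qquad \int\frac{d^3p}{(2\pi)^3}\,\psi\Big(\frac{M^2}{p^2}\Big)=\frac{M^3}{6\pi}.
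$$

*Proof of (9).* Put $u_a=g_a/G_*\in(-1,1]$. Convexity of $\psi$ gives
$$
\psi(w_a/G_*)\ge\psi(u_a)+\frac{h_a}{2G_*}\ge\frac{u_a^2}4+\frac{h_a}{2G_*}.
$$
Hence $\|u_a\|_2^2+\|\omega^2h_a\|_1\le CS_a$. The Cauchy–Schwarz inequality gives the second and third bounds in (9).

Splitting at $\omega=k$ gives $\|g_a\|_1\le C(k+\sqrt{S_a/k})$, and $k=S_a^{1/3}$ yields the first bound. The last follows from
$$
B=N\tau-\sum_a\mathrm{Tr}\,g_a\le N|\tau|+CN^{2/3}S^{1/3}.
$$
By Hölder's inequality, $|u_a|\le1$ and $S\le\xi^3N^{-2}$, we also have
$$
\|g_a\|_{3/2}\le C\ell,\qquad \|\omega g_a\|_{3/2}\le C\ell S_a^{1/3},\qquad \sum_a\big(\|\omega g_a\|_1+\|\omega h_a\|_1\big)\le CN^{-1/2}\xi^2 . \tag{24}
$$

### A.2 Proof of Lemma 1

Replace $\Pi$ in (2) by
$$
\Pi'=\Pi-\frac1N\sum_ah_a*h_a=G_**G_*+\frac1N\sum_a\big[2G_**w_a+g_a*(g_a+2h_a)\big]\ge0 .
$$
This can only lower $F$. If $h_\phi=0$ and $h_\eta$ is supported at $p=0$, the change is at most $\frac1{2V}\ln(1+\lambda b_\eta^2V/N)$, which is negligible. It suffices to prove a two-sided estimate for the modified functional.

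Put $X=D_0(\Pi'-\Pi_0)$. Up to terms independent of the state,
$$
\tfrac12\mathrm{Tr}\ln(1+\lambda\Pi')=\tfrac12\mathrm{Tr}\,X-\tfrac12\mathrm{Tr}\,\psi(X),
$$
$$
\tfrac12\mathrm{Tr}(\epsilon G_a-\ln G_a)=S_a+\tfrac12\mathrm{Tr}(\epsilon-G_*^{-1})w_a .
$$

*Linear terms.* The terms linear in $w_a$ from $\frac12\mathrm{Tr}\,X$ and from the last formula add up to
$$
\sum_a\mathrm{Tr}\,w_a\Big[-\frac1{2N^4}+\frac{\Sigma_0(0)+r}N\Big]=c_N\tau+O(\ell N^{-5/2}\xi^2),
$$
with $c_N=O(1)$. Here we used (23) and (24).

*Quadratic terms of $\frac12\mathrm{Tr}\,X$.* By (9) and (20),
$$
\frac1N\sum_a|\mathrm{Tr}\,D_0(g_a*g_a)|\le\frac CN\sum_aS_a^{5/6}\le CN^{-5/2}\xi^{5/2},
$$
$$
\frac1N\sum_a\big|\mathrm{Tr}\,D_0(g_a*h_a)-b_a\mathrm{Tr}\,D_0g_a\big|\le\frac CN\sum_a\|g_a\|_1\|\omega h_a\|_1\le CN^{-8/3}\xi^3 .
$$
This produces the terms $b_a\mathrm{Tr}\,D_0g_a/N$ in (10).

*The term $\mathrm{Tr}\,\psi(X)$.* Write $X=X_0+Y$, with
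$$
X_0=D_0(G_**G_*-\Pi_0)+2\tau D_0G_*,
$$
$$
Y=\frac{D_0}N\sum_a\big[2(G_**w_a-G_*\mathrm{Tr}\,w_a)+g_a*(g_a+2h_a)\big].
$$
Since $D_0\Pi_0\le1$, we have
$$
|X_0|\le C(\ell/N+|\tau|/\omega),\qquad \|X_0\|_3\le C\ell\xi/N . \tag{25}
$$

For the first part of $Y$, (20) and (21) give
$$
D_0(p)\,|G_*(p-q)-G_*(p)|\le C|q|\big[\omega(p)^{-2}+\omega(p-q)^{-2}\big].
$$
As a function of $p$, this has $\|\cdot\|_{3/2}$ norm at most $C\ell|q|$. For the second part, use $D_0(p)\le C[\omega(q)+\omega(p-q)]$ and Young's convolution inequality. With (9) and (24) we obtain
$$
\|Y\|_{3/2}\le\frac{C\ell}N\sum_a\big[\|\omega g_a\|_1+\|\omega h_a\|_1+S_a^{2/3}+S_a^{1/3}b_a\big]\le C\ell N^{-3/2}\xi^2 . \tag{26}
$$

Next we claim that, pointwise,
$$
\big|\psi(X)-\tfrac12X_0^2\big|\le C\ell\,\big(|X_0|^3+|Y|^{3/2}\big).
$$
If $|X_0|,|Y|\le1/4$, this follows from Taylor's formula and $|X_0Y|\le|X_0|^3+|Y|^{3/2}$. Otherwise use $1+X\ge D_0/\lambda\ge cN^{-2}$, which gives $\psi(X)\le|X|+C\ell$. By (25) and (26),
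$$
\mathrm{Tr}\,\psi(X)=\tfrac12\mathrm{Tr}\,X_0^2+O(\ell^3N^{-9/4}\xi^3).
$$

*The remaining terms.* Apart from a constant, they are
$$
-\frac N2m^2n+\frac{N\lambda}4n^2+c_N\tau-\frac14\mathrm{Tr}\,X_0^2 .
$$
This is a quadratic polynomial in $\tau$ with leading coefficient $N\lambda_N/4$. Its linear coefficient has the form $-\frac N2(m^2-m_N^2)$, with $m_N^2=\lambda\,\mathrm{Tr}\,G_*+O(1/N)$ independent of $m^2$. Completing the square defines $F_0$ and proves the lemma. ∎

### A.3 Proof of Lemma 2

*The bound on $D$.* Since $S_\phi\le CN^{-3}$, the set where $G_\phi<G_*/2$ has measure at most $CN^{-3}$. Put $k=A\nu(p)$ with a large constant $A$.

If $k\le1$, then for at least half of the ball $|q|\le k$ neither $q$ nor $p-q$ lies in that set. For such $q$ both Goldstone propagators are at least $c/k^2$, so $\Pi(p)\ge c/k$. If $k>1$, use $D\le\lambda$. In both cases $D\le C\nu$.

Under the hypotheses on the component $a$, (9) now gives
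$$
|D*w_a|\le C\big(\nu\|w_a\|_1+\|\omega w_a\|_1\big)=o(1)\,\nu . \tag{27}
$$

*Replacing $D$ by its expansion.* We have $D=D_0/(1+X_0+Y+H)$, where $H=N^{-1}D_0\sum_ah_a*h_a\ge0$. By (9),
$$
\|H\|_1\le\frac CN\sum_ab_a\|\omega h_a\|_1\le CN^{-2}.
$$
Put $E=D-D_0(1-X_0)$ and $e=|E|/\nu$. Then
$$
e\le C\min\{1,\ X_0^2+|Y|+H\}.
$$
Indeed, $e\le C$ follows from $D\le C\nu$ and (25). If $|X_0|,|Y|,H\le1/8$, expanding the denominator gives the other bound. Thus (25) and (26) imply $\|e\|_{3/2}\le CN^{-4/3}$.

Use $\nu(p-q)\le\nu(p)+\omega(q)$, and split the term with $\nu(p)$ at $\omega(q)=k$. By (19) and Hölder's inequality,
$$
(|E|*G_*)(p)\le C\nu(p)\big[k+\|e\|_{3/2}/k\big]+C\ell\,\|e\|_{3/2}.
$$
The choice $k=N^{-2/3}$ gives
$$
|E|*G_*\le C\ell N^{-1/3}\nu=o(1)\,\nu . \tag{28}
$$

*The main term.* By (22) and (23), $D_0*G_*$ differs from its value at $p=0$ by $O(\ell|p|^2+\ell\omega/N)$. By (25), $\|D_0X_0\|_\infty\le C\ell/N$. So (21) shows that $(D_0X_0)*G_*$ differs from its value at $p=0$ by $O(\ell^2|p|/N)$.

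Insert these bounds, (27) and (28) into (3) with $v=0$. Since $\nu/N\le\nu^2$,
$$
G_a^{-1}=\epsilon+\sigma+\frac2N\mathrm{Tr}\,D_0(1-X_0)G_*+o(1)\,\nu^2 .
$$
The last trace equals a constant minus $2J_N\tau$, and $\sigma=\lambda\tau-m^2+\lambda\,\mathrm{Tr}\,G_*$. This is (16). ∎
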